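\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\calA{\mathscr{A}}
\def\calD{\mathscr{D}}
\def\calH{\mathscr{H}}
\def\Sm{\mathscr{S}}
\def\Diff{\mathrm{Diff}}
\def\Homeo{\mathrm{Homeo}}
\def\Top{\mathrm{Top}}
\def\SP{\mathrm{SP}}
\def\Int{\mathrm{Int}\,}
\def\fr{\mathrm{fr}}
\def\ve{\varepsilon}

\title[Diffeomorphisms and homeomorphisms of 4-manifolds]{The space of smoothings of a 4-manifold is never contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inclusion of the diffeomorphism group into the homeomorphism group is not a weak homotopy equivalence for any smooth 4-manifold that is compact or has no boundary. Lin and Xie proved this for compact orientable 4-manifolds, and the non-orientable case completes the answer to their question in dimension four. For compact $X$ we show moreover that the rational homotopy groups of $\Homeo(X)/\Diff(X)$ contain shifted copies of the homology of $X$ in degrees $1,2,3$, indexed by trivalent graph homology. The families are made of many small copies of one of Watanabe's disk bundles, which appear, move and disappear in $X$ so as to trace out a given cycle. On an open manifold, infinitely many copies trace out the fundamental class.
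\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

For a smooth manifold $X$, let $\Diff(X,\partial)$ and $\Homeo(X,\partial)$ be the groups of diffeomorphisms and of homeomorphisms that are the identity near the boundary. They are compared by the homotopy fiber
\[ \Sm(X)=\Homeo(X,\partial)/\Diff(X,\partial) \]
of $B\Diff(X,\partial)\to B\Homeo(X,\partial)$, which we call the \emph{space of smoothings} of $X$. For compact $X$ of dimension at most 3 it is weakly contractible, the last step being Hatcher's theorem \cite{Ha}. In dimensions $d\geq 5$, smoothing theory describes its components as spaces of sections of a bundle over $X$ with fiber $\Top(d)/O(d)$ (\cite{BL}, \cite[Essay~V]{KS}). That theory is not available for $d=4$. Gauge theory shows that $\Sm(X)$ is not contractible for many particular 4-manifolds (\cite{Ru}; see the survey \cite{Ko}, and \cite{Go} for some exotic $\R^4$'s), and Watanabe showed this for $D^4$ and $S^4$ (\cite{W1}).

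Lin and Xie asked, for a general compact smooth manifold $X$, whether $\Diff(X,\partial)\to\Homeo(X,\partial)$ is a weak equivalence (\cite[Question~1.10]{LX}). They proved that it is not when $X$ is a compact \emph{orientable} 4-manifold (\cite[Theorem~1.11]{LX}). We settle the question for all compact 4-manifolds, and also its analogue for open 4-manifolds, where the groups carry the compact-open $C^\infty$ and $C^0$ topologies.

\begin{Thm}\label{thm:main}
Let $X$ be a nonempty connected smooth 4-manifold that is compact or has empty boundary. Then the inclusion $\Diff(X,\partial)\to\Homeo(X,\partial)$ is not a weak homotopy equivalence. In fact, $\pi_2\Sm(X)\otimes\Q\neq0$ if $X$ is compact, and $\pi_9\Sm(X)\otimes\Q\neq0$ otherwise.
\end{Thm}

This follows from two lower bounds. Let $\calA_k$ be the $\Q$-vector space of connected trivalent graphs with $2k$ vertices and ordered edges, modulo the IHX relation and the sign rule for reordering edges (\cite[\S2.1]{W1}). We put $\calA_k=0$ for $k\leq1$. It is known that $\dim\calA_k=1$ for $k=2,5,9$ (\cite{BNM}). Let $\Q_k$ denote the constant coefficients $\Q$ for even $k$, and the rational orientation system of $X$ for odd $k$.

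\begin{Thm}[Proof in \S\ref{s:computation}]\label{thm:compact}
Let $X$ be a compact connected smooth 4-manifold and let $m\geq2$. Put $J=\{0,1,2,3\}$ if $\partial X\neq\emptyset$ or $m=2$, and $J=\{1,2,3\}$ otherwise. Then
\[ \dim\pi_m\Sm(X)\otimes\Q\ \geq\ \sum_{j\in J}\dim\calA_{m-j}\cdot\dim H_j(X;\Q_{m-j}). \]
\end{Thm}

\begin{Thm}[Proof in \S\ref{s:open}]\label{thm:open}
Let $X$ be a connected non-compact smooth 4-manifold without boundary, and let $k\geq2$. If $X$ is orientable or $k$ is odd, then
\[ \dim\pi_{k+4}\Sm(X)\otimes\Q\ \geq\ \dim\calA_k. \]
\end{Thm}

Theorem~\ref{thm:main} consists of the case $m=2$ of Theorem~\ref{thm:compact} and the case $k=5$ of Theorem~\ref{thm:open}.

\begin{Rem}
For orientable $X$, the bound given by the single term $j=0$ is due to Lin and Xie. They also obtain that term for every $m$ when $X$ is closed of signature zero. Our method does not decide whether a given class comes from $\pi_m\Homeo(X,\partial)$ or survives to $\pi_{m-1}\Diff(X,\partial)$.
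\end{Rem}

Two deep results are used as input. Watanabe constructed $D^4$-bundles by surgery along trivalent graphs and detected them by Kontsevich's characteristic classes (\cite{W1,W2}). Lin and Xie proved that these characteristic classes are determined by the linear structure on the tangent microbundle (\cite{LX}).

The term $j=0$ arises by placing one such bundle in one fixed disk of $X$. To extend it to non-orientable manifolds, one has to keep track of the action of a reflection. The other terms need a further construction, and so does Theorem~\ref{thm:open}: in an open manifold a single disk can be pushed to infinity, so it contributes nothing. We use configurations of disks labelled by points of the base of a disk bundle, where a disk disappears when its label reaches the base point. This turns arbitrary homology classes of $X$, spherical or not, into homotopy classes of $\Sm(X)$. Labelled configuration spaces are due to May, Segal and McDuff (\cite{Ma,Seg,Mc}), and their use in passing from a disk to a manifold is the principle of non-abelian Poincar\'e duality (e.g., \cite{Sa}).

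\subsection{Some consequences of the theorems}\label{ss:consequences}

Let $X$ be a compact connected smooth 4-manifold, with Betti numbers $b_j(X)$.
\begin{enumerate}
\item The rank of $\pi_{j+2}\Sm(X)$ is at least $b_j(X)$ for $0\leq j\leq3$. For example, $\pi_2\Sm(\R P^4)$ is infinite, and $\pi_4\Sm(K3)$ has rank at least 22.
\item Let $i_m:\pi_m\Diff(X,\partial)\otimes\Q\to\pi_m\Homeo(X,\partial)\otimes\Q$ be induced by the inclusion. By (1) and the homotopy exact sequence,
\[ \dim\mathrm{Ker}\,i_{j+1}+\dim\mathrm{Coker}\,i_{j+2}\geq b_j(X)\qquad(0\leq j\leq3). \]
\item The ring $H^*(\Sm(X);\Q)$ contains a polynomial algebra on a class of degree 2 (Remark~\ref{rem:poly}). So $\Sm(X)$ is not weakly equivalent to a finite dimensional complex.
\end{enumerate}

\subsection{Content of the paper}

\begin{enumerate}
\item[\bf \S\ref{s:classes}.] {\bf Characteristic classes of smoothings.} We define the invariant $I$ and state the results of Watanabe and Lin--Xie in the form we need.
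\item[\bf \S\ref{s:cycles}.] {\bf Cycles in $\Sm(X)$ associated to configurations of disks.} We construct homotopy classes from framed bordism classes of the frame bundle.
\item[\bf \S\ref{s:computation}.] {\bf Computation of the invariant.} We express the value of $I$ on these classes as an intersection number and deduce Theorem~\ref{thm:compact}.
\item[\bf \S\ref{s:open}.] {\bf Locally finite cycles in open manifolds.} We glue infinitely many of the families together and prove Theorem~\ref{thm:open}.
\end{enumerate}

\subsection{Notations and conventions}

Homology and cohomology have rational coefficients unless others are displayed. A homotopy class and its Hurewicz image are denoted by the same symbol. Spaces are compactly generated. We fix a linear reflection $r$ of $\R^4$ preserving $D^4$.

For a 4-manifold $X$, let $P(X)$ be the bundle of all tangent frames and let $\partial P(X)$ be its part over $\partial X$. Let $\hat X$ be the orientation double cover, with its canonical orientation. The deck transformation $\tau$ reverses this orientation. A frame determines an orientation, which gives a bundle $P(X)\to\hat X$ with fiber $GL_4^+(\R)\simeq SO(4)$. The image in $\hat X$ of a point or a homology class $a$ of $P(X)$ is denoted by $\bar a$. A dot denotes the intersection pairing $H_j(\hat X)\times H_{4-j}(\hat X,\partial\hat X)\to\Q$.

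%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characteristic classes of smoothings}\label{s:classes}

\subsection{The space $\Sm(X)$}\label{ss:S}

Let $\calD(X)$ be the simplicial group whose $n$-simplices are continuous maps from $\Delta^n$ to the diffeomorphism group of $X$ whose values are the identity on a common neighborhood of $\partial X$. Define $\calH(X)$ in the same way with homeomorphisms. Then $\calD(X)$ is a simplicial subgroup of $\calH(X)$, the quotient is a Kan complex, and our model is
\[ \Sm(X)=|\calH(X)/\calD(X)|, \]
based at the identity coset. If $W\subset X$ is a codimension 0 submanifold which is a closed subset, then extension by the identity gives a based map $\Sm(W)\to\Sm(X)$. For a disjoint union of countably many compact manifolds $W_i$, we use the groups $\prod_i\calD(W_i)$ and $\prod_i\calH(W_i)$. Their quotient is a product of Kan complexes, so
\begin{equation}\label{eq:product}
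 \pi_m\Sm\Bigl(\coprod_iW_i\Bigr)=\prod_i\pi_m\Sm(W_i).
\end{equation}

The smooth $X$-bundle $|\calH(X)|\times_{|\calD(X)|}X$ over $\Sm(X)$ has the topological trivialization $[h,y]\mapsto([h],h(y))$. Hence its vertical tangent bundle $T^v$ is a vector bundle over $\Sm(X)\times X$, equipped with an isomorphism \emph{of microbundles} to the pullback of $TX$. Over $\{*\}\times X$ and $\Sm(X)\times\partial X$ this isomorphism is the identity of $TX$. (At boundary points, microbundles are formed after attaching an external collar.)

\subsection{Topologically framed bundles}

A \emph{topologically framed bundle} is a vector bundle of rank 4 together with a trivialization of its underlying microbundle. It is \emph{linear} over a subspace if the trivialization there comes from a trivialization of the vector bundle. Put
\[ F=\Top(4)/O(4), \]
the homotopy fiber of $BO(4)\to B\Top(4)$. By Kister's theorem \cite{Ki}, a topologically framed bundle $\xi$ over a CW complex $K$ that is linear over a subcomplex $L$ has a classifying map $(K,L)\to(F,*)$, unique up to homotopy. So every $c\in H^q(F,*)$ gives a natural class $c(\xi)\in H^q(K,L)$. For other pairs of spaces $c(\xi)$ is defined by CW approximation. Composing trivializations with $r$ gives a based involution $\rho$ of $F$.

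\begin{Lem}\label{lem:F}
$F$ is simply connected, $H^3(F)=0$, and the Hurewicz map $\pi_*F\otimes\Q\to H_*(F)$ is injective.
\end{Lem}
\begin{proof}
The stabilization map $F\to\Top/O$ is 5-connected (\cite[Theorem~8.7A]{FQ}), and the only nonzero homotopy group of $\Top/O$ in degrees $\leq6$ is $\pi_3\cong\Z/2$ (\cite{KS}). This gives the first two claims and $\pi_4F=0$.

The only nonzero rational homotopy group of $SO(4)$ is $\pi_3$, and it injects into $\pi_3\Top(4)\otimes\Q$ because $\pi_4F=0$. Thus $\pi_n\Top(4)\otimes\Q\to\pi_nF\otimes\Q$ is onto for all $n\geq1$. Choose a complement $V_n$ to its kernel. The rationalization of the identity component of the group $\Top(4)$ is a product of Eilenberg--MacLane spaces. Its factor $\prod_nK(V_n,n)$ maps to the rationalization of $F$ by a weak equivalence, and the Hurewicz map of this product is injective.
\end{proof}

The pullback of $TX$ to $P(X)$ is tautologically trivial. Hence the pullback of $T^v$ is a topologically framed bundle $\xi_X$ over $\Sm(X)\times P(X)$, which is linear over $\{*\}\times P(X)$ and $\Sm(X)\times\partial P(X)$.

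\begin{Def}
For $z\in H_m(\Sm(X))$, $a\in H_i(P(X),\partial P(X))$ and $c\in H^{m+i}(F,*)$, we put
\[ I(c;z,a)=\langle c(\xi_X),z\times a\rangle\in\Q. \]
\end{Def}

\subsection{The case of the disk}

By the Alexander trick, $\Sm(D^4)\simeq B\Diff(D^4,\partial)$. For a based map $x:S^k\to\Sm(D^4)$, pull $\xi_{D^4}$ back to $S^k\times D^4$ by $x$ and the standard framing of $D^4$. The result is linear over $(\{*\}\times D^4)\cup(S^k\times\partial D^4)$, so it defines an element $\mu(x)\in\pi_{k+4}F$. This is Morlet's homomorphism
\[ \mu:\pi_k\Sm(D^4)\to\pi_{k+4}F. \]
Conjugation by $r$ gives an involution $r_*$ of $\Sm(D^4)$. Replacing $x$ by $r_*x$ pulls the bundle back by the map $\mathrm{id}\times r$ of $S^k\times D^4$, which has degree $-1$, and composes its trivialization with $r$. Therefore
\begin{equation}\label{eq:reflection}
 \mu(r_*x)=-\rho_*\mu(x).
\end{equation}

\begin{Thm}[Watanabe, Kupers--Randal-Williams, Lin--Xie]\label{thm:input}
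For $k\geq2$, Kontsevich's characteristic classes give a linear map $Z_k:\pi_k\Sm(D^4)\otimes\Q\to\calA_k$ with the following properties.
\begin{enumerate}
\item $Z_k$ is surjective.
\item $Z_k(r_*x)=(-1)^kZ_k(x)$.
\item If $\mu(x)=0$ in $\pi_{k+4}F\otimes\Q$, then $Z_k(x)=0$.
\end{enumerate}
\end{Thm}

Part (1) is the main theorem of \cite{W1,W2}. Part (2) is \cite[Proposition~1.7]{W2}, where it is attributed to \cite{KRW}. Part (3) follows from \cite[Theorem~1.4]{LX}. That theorem says that on framed disk bundles $Z_k$ factors through the scanning map to $\pi_{k+4}\Top(4)\otimes\Q$. Forgetting the framing is an isomorphism on $\pi_k\otimes\Q$, and it turns the scanning map into $\mu$. Finally, $\pi_{k+4}\Top(4)\otimes\Q\to\pi_{k+4}F\otimes\Q$ is injective since $\pi_{k+4}O(4)$ is finite.

Graphs enter the rest of the paper only through the following corollary.

\begin{Cor}\label{cor:dual}
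For $k\geq2$ and $1\leq l\leq\dim\calA_k$ there are $x_{k,l}\in\pi_k\Sm(D^4)$ and $c_{k,l}\in H^{k+4}(F,*)$ such that
\[ r_*x_{k,l}=(-1)^kx_{k,l},\qquad \rho^*c_{k,l}=-(-1)^kc_{k,l},\qquad \langle c_{k,l'},\mu(x_{k,l})\rangle=\delta_{ll'}. \]
\end{Cor}
\begin{proof}
Put $\ve=(-1)^k$. Choose $y_l\in\pi_k\Sm(D^4)$ such that the $Z_k(y_l)$ form a basis of $\calA_k$, and let $x_{k,l}=y_l+\ve r_*y_l$. Then $Z_k(x_{k,l})=2Z_k(y_l)$. By Theorem~\ref{thm:input}~(3) and Lemma~\ref{lem:F}, the $\mu(x_{k,l})$ are linearly independent in $H_{k+4}(F)$. Let $c_l$ be dual classes. By \eqref{eq:reflection} we have $\rho_*\mu(x_{k,l})=-\ve\mu(x_{k,l})$, so the classes $c_{k,l}=\frac12(c_l-\ve\rho^*c_l)$ are as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles in $\Sm(X)$ associated to configurations of disks}\label{s:cycles}

In this section $k\geq2$ is fixed, and $W$ is a compact smooth 4-manifold, possibly disconnected.

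\subsection{Labelled disks}

Let $E_n(W)$ be the realization of the singular complex of the space of smooth embeddings $e=(e_1,\ldots,e_n)$ of $n$ disjoint copies of $D^4$ into $\Int W$. We write points of $E_n(W)$ as if they were embeddings. The symmetric group $\mathfrak{S}_n$ acts freely on $E_n(W)$. Put
\[ C(W)=\Bigl(\coprod_{n\geq0}E_n(W)\times_{\mathfrak{S}_n}(S^k)^n\Bigr)\Big/\sim, \]
where the relation deletes a disk whose label in $S^k$ is the base point. Let $C_n(W)$ be the subspace of configurations with at most $n$ disks, and let $q_n:E_n(W)\times(S^k)^n\to C_n(W)$ be the projection. Then
\begin{equation}\label{eq:filtration}
 C_n(W)/C_{n-1}(W)=E_n(W)_+\wedge_{\mathfrak{S}_n}(S^k)^{\wedge n}.
\end{equation}

Transporting $n$ homeomorphisms of $D^4$ by $e$ and extending by the identity gives a map $E_n(W)\times\Sm(D^4)^n\to\Sm(W)$. It is $\mathfrak{S}_n$-invariant, because homeomorphisms with disjoint supports commute. A disk that carries the base point of $\Sm(D^4)$ may be deleted without changing the value. Hence a based map $x:S^k\to\Sm(D^4)$, applied to all the labels, defines a based map
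\[ \Psi_x:C(W)\to\Sm(W). \]
It is natural for codimension 0 inclusions $W\subset W'$.

\subsection{Homotopy groups of $C(W)$}

Put $Y=P(W)_+\wedge S^k$. Let $C(\R^\infty;Y)$ be the space of finite subsets of $\R^\infty$ with labels in $Y$, where points labelled by the base point are deleted. We use two standard facts. First, $\pi_*C(\R^\infty;Y)$ is naturally the stable homotopy $\pi^s_*(Y)$ (\cite{Ma,Seg}). Second, forgetting the positions gives a map to the infinite symmetric product $\SP(Y)$, which induces the Hurewicz map $\pi_*^s(Y)\to\widetilde H_*(Y;\Z)=\pi_*\SP(Y)$ (\cite{DT}). By the Pontrjagin--Thom construction, $\pi^s_{k+j}(Y)$ is the bordism group $\Omega_j^{\fr}(P(W))$ of closed stably framed $j$-manifolds mapping to $P(W)$.

Fix an embedding $W\subset\R^\infty$. We replace a disk $e_i$ with label $z_i$ by the point $e_i(0)$ with label $(de_i)_0\wedge z_i$. This defines a map $C(W)\to C(\R^\infty;Y)$.

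\begin{Prop}\label{prop:bordism}
For $0\leq j\leq3$, this map induces an isomorphism
\[ \pi_{k+j}C(W)\cong\Omega^{\fr}_j(P(W)), \]
natural for inclusions among codimension 0 submanifolds of a fixed 4-manifold.
\end{Prop}
\begin{proof}
Filter both spaces by the number of points. Let $\mathrm{Conf}_n(\R^\infty)$ be the ordered configuration space, which is contractible. On $n$-th filtration quotients we obtain the map of Thom spaces of rank $nk$ vector bundles that covers
\begin{equation}\label{eq:base}
 E_n(W)/\mathfrak{S}_n\longrightarrow\bigl(\mathrm{Conf}_n(\R^\infty)\times P(W)^n\bigr)/\mathfrak{S}_n.
\end{equation}
Shrinking the disks shows that $E_n(W)$ is weakly equivalent to the space of $n$-tuples of frames at distinct points of $\Int W$. This is the complement in $P(\Int W)^n$ of finitely many closed submanifolds of codimension 4. Thus \eqref{eq:base} is a weak equivalence for $n=1$ and is 3-connected for all $n$.

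By the Thom isomorphism and induction on the filtration, the integral homology of the mapping cone of $C(W)\to C(\R^\infty;Y)$ vanishes in degrees $\leq2k+3$. Both spaces are simply connected, since the $n$-th stage is obtained from the previous one, up to weak equivalence, by attaching cells of dimension at least $nk\geq2$. So the map is $(2k+3)$-connected. As $k+3\leq2k+2$, the result follows.
\end{proof}

For $u\in\pi_{k+j}C(W)$ we denote by $[u]\in H_j(P(W))$ the fundamental class of a corresponding framed manifold, and by $\bar u\in H_j(\hat W)$ its image. The classes $[u]$ span $H_j(P(W))$, since rational stable homotopy is rational homology.

\begin{Thm}[Proof in \S\ref{ss:additivity} and \S\ref{ss:one-disk}]\label{thm:formula}
Let $x\in\pi_k\Sm(D^4)$ satisfy $r_*x=\ve x$ with $\ve=\pm1$. Let $0\leq j\leq3$, $u\in\pi_{k+j}C(W)$, $a\in H_i(P(W),\partial P(W))$ and $c\in H^{k+j+i}(F,*)$. Then
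\[ I(c;\Psi_xu,a)=\begin{cases}
 0 & \text{if } i+j<4,\\
 \pm\langle c,\mu(x)\rangle\,(\bar u+\ve\tau_*\bar u)\cdot\bar a & \text{if } i+j=4,
\end{cases} \]
where the sign depends only on $j$ and $k$.
\end{Thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the invariant}\label{s:computation}

We keep the notation of Theorem~\ref{thm:formula} and write $E_n=E_n(W)$, $P=P(W)$. The image of $x$ lies in a finite subcomplex of $\Sm(D^4)$. So there is a smaller concentric closed disk $D'\subset\Int D^4$ that contains the supports of all the homeomorphisms involved. Define $\gamma\in H^{k+j}(C(W))$ by
\[ \langle\gamma,z\rangle=I(c;\Psi_{x*}z,a), \]
and put $\gamma_1=q_1^*\gamma\in H^{k+j}(E_1\times S^k)$. We identify $H_*(E_1)$ with $H_*(P)$ by $e\mapsto de_0$.

\subsection{Reduction to a single disk}\label{ss:additivity}

\begin{Lem}\label{lem:additive}
$I(c;\Psi_xu,a)=\langle\gamma_1,[u]\times[S^k]\rangle$.
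\end{Lem}
\begin{proof}
Let $p_s:E_n\times(S^k)^n\to E_1\times S^k$ be the projection to the $s$-th labelled disk. We first show that
\begin{equation}\label{eq:additive}
 q_n^*\gamma=\sum_{s=1}^np_s^*\gamma_1.
\end{equation}
Let $\xi_n$ be the pullback of $\xi_W$ to $E_n\times(S^k)^n\times P$, and let $K_s$ be the set where the frame lies over $e_s(D')$. The $K_s$ are disjoint closed sets that miss the part over $\partial P$, and $\xi_n$ is linear outside their union. On the open neighborhood of $K_s$ where the frame lies over $e_s(\Int D^4)$, we have $\xi_n=(p_s\times\mathrm{id})^*\xi_1$. By excision, $c(\xi_n)=\sum_s(p_s\times\mathrm{id})^*c(\xi_1)$ in cohomology relative to the complement of $\bigcup_sK_s$. Taking the slant product with $a$ gives \eqref{eq:additive}.

The class $\gamma_1$ vanishes on $E_1\times\{*\}$, so it may be regarded as an element of $\widetilde H^{k+j}(Y)$. Represent it by a based map from $Y$ to a topological abelian group of type $K(\Q,k+j)$, and extend this map additively to $\SP(Y)$. Let $\gamma'$ be the resulting class on $C(W)$. By construction $\gamma'$ also satisfies \eqref{eq:additive}. The image of $u$ in $\pi_{k+j}\SP(Y)\otimes\Q=\widetilde H_{k+j}(Y)$ is $[u]\times[S^k]$, so
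\[ \langle\gamma',u\rangle=\langle\gamma_1,[u]\times[S^k]\rangle. \]

It remains to see that $\gamma=\gamma'$. By \eqref{eq:filtration}, the group $H_*(C_n(W),C_{n-1}(W))$ is the space of $\mathfrak{S}_n$-coinvariants of $H_*(E_n)\otimes\widetilde H_*(S^k)^{\otimes n}$, and $H_*(E_n\times(S^k)^n)$ maps onto it. By induction on $n$, the images of the maps $q_{n*}$ span $H_*(C(W))$. Since $q_n^*\gamma=q_n^*\gamma'$ for all $n$, the two classes agree.
\end{proof}

\subsection{Contribution of a single disk}\label{ss:one-disk}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $U\subset E_1\times S^k\times P$ be the open set of triples $(e,z,p)$ such that $p$ lies over $e(\Int D^4)$. By excision, $c(\xi_1)$ is the extension by zero of a class in $H^*(U,U-K_1)$. Writing $p=de_y\circ g$ identifies $U$ with $E_1\times S^k\times\Int D^4\times GL_4(\R)$. In these coordinates $\xi_1$ does not depend on $e$. It is the pullback of the bundle $(x\times\mathrm{id})^*\xi_{D^4}$ over $S^k\times P(\Int D^4)$. Hence $c(\xi_1)|_U$ is pulled back from an element of
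\[ H^{k+j+i}\bigl((S^k,*)\times(\Int D^4,\Int D^4-D')\times GL_4(\R)\bigr)\cong H^{i+j-4}(GL_4(\R)). \]
This group is zero if $i+j<4$, which with Lemma~\ref{lem:additive} proves the first case.

Let $i+j=4$, and write $U=U^+\sqcup U^-$ according to the sign of $\det g$. The element above is a locally constant function of $g$. Its value at $g=1$ is $\langle c,\mu(x)\rangle$, by the definition of $\mu$. The locus $y=0$ in $U^+$ is the preimage of the diagonal under
\[ E_1\times S^k\times P\to\hat W\times\hat W,\qquad(e,z,p)\mapsto(\overline{de_0},\bar p). \]
Moreover $y$ is the coordinate of $\bar p$ in an orientation-preserving chart of $\hat W$ centered at $\overline{de_0}$. So the generator of $H^4(\Int D^4,\Int D^4-D')$, pulled back to $U^+$ and extended by zero, is the pullback of the Thom class of the diagonal. The contribution of $U^+$ to $\langle\gamma_1,[u]\times[S^k]\rangle$ is therefore
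\[ \pm\langle c,\mu(x)\rangle\,\bar u\cdot\bar a. \]

On $U^-$ we substitute $e'=e\circ r$. Placing $x$ in $W$ by $e$ is the same as placing $r_*x$ by $e'$. The substitution exchanges $U^-$ with $U^+$, and $\overline{de'_0}=\tau(\overline{de_0})$. By the case just treated, the contribution of $U^-$ is $\pm\langle c,\mu(r_*x)\rangle\,\tau_*\bar u\cdot\bar a$, with the same sign. Adding the two contributions and applying Lemma~\ref{lem:additive} gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact} when $\partial X\neq\emptyset$ or $m>2$}\label{ss:rank}

The fiber of $P(X)\to\hat X$ is connected and has no rational homology in degrees 1 and 2. So in the Serre spectral sequence, absolute or relative, the first possible differential from the bottom row is $d^4$. It follows that the maps
\[ H_i(P(X))\to H_i(\hat X),\qquad H_i(P(X),\partial P(X))\to H_i(\hat X,\partial\hat X) \]
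are onto for $i\leq3$. If $\partial X\neq\emptyset$, the second one is also onto for $i=4$, because the target $H_0(\hat X,\partial\hat X;H_3(SO(4)))$ of $d^4$ is zero.

Let $j\in J$ be such that $k=m-j\geq2$, and put $\ve=(-1)^k$. The image of $1+\ve\tau_*$ on $H_j(\hat X)$ is the $\ve$-eigenspace of $\tau_*$, which is isomorphic to $H_j(X;\Q_k)$. By Proposition~\ref{prop:bordism} we may choose elements $u_{j,s}\in\pi_mC(X)$, with labels in $S^k$, such that the classes $(1+\ve\tau_*)\bar u_{j,s}$ form a basis of this eigenspace. By Poincar\'e duality and the surjectivity above, there are $a_{j,s}\in H_{4-j}(P(X),\partial P(X))$ with
\[ (1+\ve\tau_*)\bar u_{j,s}\cdot\bar a_{j,s'}=\delta_{ss'}. \]

Take $x_{k,l}$ and $c_{k,l}$ from Corollary~\ref{cor:dual}, and consider the square matrix with entries
\[ I\bigl(c_{m-j',l'};\ \Psi_{x_{m-j,l}}u_{j,s},\ a_{j',s'}\bigr). \]
By Theorem~\ref{thm:formula}, the entry is 0 if $j<j'$, and is $\pm\delta_{ll'}\delta_{ss'}$ if $j=j'$. So the matrix is invertible. Since $I$ is linear in its second argument, the elements $\Psi_{x_{m-j,l}}u_{j,s}$ are linearly independent in $\pi_m\Sm(X)\otimes\Q$. Their number is the asserted bound. \qed

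\subsection{Proof of Theorem~\ref{thm:compact} when $X$ is closed and $m=2$}\label{ss:closed}

We have to show that $\pi_2\Sm(X)\otimes\Q\neq0$. Here the fundamental class need not lift to $P(X)$, and we use a variant of the invariant that does not involve frames. It is a counterpart, with twisted coefficients, of the class $\theta$ of \cite[Theorem~1.7]{LX}. Put $x=x_{2,1}$ and $c=c_{2,1}\in H^6(F)$, so that $\rho^*c=-c$.

Let $G$ be the homotopy pullback of $BO(4)\to B\Top(4)\leftarrow BO(4)$. It classifies pairs of vector bundles $V,V'$ of rank 4 with an isomorphism of their microbundles. Recording $V'$ gives a fibration $F\to G\to BO(4)$, in which the generator of $\pi_1BO(4)$ acts on $H^*(F)$ by $\rho^*$. Let $\Q^w$ be the orientation system of $V'$, and consider the Serre spectral sequence
\[ E_2^{p,q}=H^p(BO(4);H^q(F)\otimes\Q^w)\Longrightarrow H^{p+q}(G;\Q^w). \]
Since $\rho^*c=-c$, we have $c\in E_2^{0,6}$. The group $E_2^{p,q}$ vanishes unless 4 divides $p$, and $E_2^{4,3}=0$ by Lemma~\ref{lem:F}. So all differentials vanish on $c$, and $c$ extends to a class $\tilde c\in H^6(G;\Q^w)$.

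The pair $(T^v,TX)$ gives a map $\Sm(X)\times X\to G$. Pull $\tilde c$ back and take the slant product with the twisted fundamental class $[X]\in H_4(X;\Q^w)$. This gives a class $\beta\in H^2(\Sm(X))$.

Choose a disk $D^4\subset X$, and let $x_X:S^2\to\Sm(X)$ be the image of $x$. The maps $S^2\times X\to G$ for $x_X$ and for the constant family can be chosen to agree outside $S^2\times D^4$. Over $D^4$ the bundle $TX$ is trivialized, so on $S^2\times D^4$ we may take both maps to have values in the fiber $F$, where they represent $\mu(x)$ and 0. Hence the values of $\tilde c$ on the two maps differ by $\pm\langle c,\mu(x)\rangle=\pm1$. The value for the constant family is zero, since its map factors through the 4-manifold $X$. Thus $\langle\beta,x_X\rangle=\pm1$, and $x_X$ has infinite order. \qed

\begin{Rem}\label{rem:poly}
For every compact connected $X$ we have found a class $\beta\in H^2(\Sm(X))$ that is nonzero on $x_{2,1}$ placed in any disk. Placing $x_{2,1}$ in $n$ disjoint disks gives a map $(S^2)^n\to\Sm(X)$, under which $\beta$ restricts nontrivially to each factor. Hence $\beta^n\neq0$ for all $n$, as claimed in \S\ref{ss:consequences}~(3).
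\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally finite cycles in open manifolds}\label{s:open}

Let $X$ and $k$ be as in Theorem~\ref{thm:open}, and let $\hat X_0$ be a component of $\hat X$. We will cut $X$ into infinitely many compact pieces. Denominators cannot be cleared separately on each piece, so we first represent one multiple of the fundamental class by a framed manifold.

\subsection{A framed fundamental cycle}

\begin{Lem}\label{lem:V}
There are a stably framed 4-manifold $V$ without boundary and a smooth map $V\to P(X)$ whose projection to $\hat X$ is a proper map $V\to\hat X_0$ of nonzero degree $d$.
\end{Lem}
\begin{proof}
Choose a Riemannian metric, and let $P_0\to\hat X_0$ be the principal $SO(4)$-bundle of positive orthonormal frames. The soldering form and a connection form parallelize the 10-manifold $P_0$.

The open 4-manifold $\hat X_0$ has the homotopy type of a complex of dimension at most 3. So there is a bundle map $P_0\to Q$, where $Q$ is the restriction of the universal $SO(4)$-bundle to a finite 3-skeleton $K$ of $BSO(4)$. The ring $H^*(SO(4))$ is generated in degree 3 and $H^4(K)=0$, so the Serre spectral sequence of $Q\to K$ degenerates. In particular there is a class in $H^6(Q)$ that is nonzero on the fiber.

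By a theorem of Serre \cite{Ser}, every rational class of degree $n$ on a finite complex of dimension at most $2n-2$ has a nonzero multiple that is pulled back from the generator of $H^n(S^n)$. As $\dim Q\leq9$, we obtain a map $Q\to S^6$ of nonzero degree on the fiber.

Approximate the composite $P_0\to Q\to S^6$ by a smooth map, and let $V$ be the preimage of a regular value. It is a 4-dimensional submanifold of the parallelizable manifold $P_0$ with trivialized normal bundle, so it is stably framed. It is a closed subset of a bundle with compact fiber, so it is proper over $\hat X_0$. Its degree is its intersection number with a fiber. Up to sign this is the degree of $SO(4)\to S^6$, which is not zero.
\end{proof}

\subsection{Gluing the pieces}

Choose a proper smooth function $f:X\to[0,\infty)$ with minimum 0. Its composite $f_V$ with $V\to X$ is proper too. By Sard's theorem the common regular values of $f$ and $f_V$ form an open dense set. After reparametrizing $[0,\infty)$ we may assume that this set contains $[n-\frac14,n+\frac14]$ for every integer $n\geq1$. Put
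\[ T_n=f^{-1}[n-\tfrac14,n+\tfrac14]\quad(n\geq1),\qquad A_n=f^{-1}[n-\tfrac14,n+\tfrac54]\quad(n\geq0). \]
Let $T$ be the union of the $T_n$. Let $A_+$ and $A_-$ be the unions of the $A_n$ for even and for odd $n$. Each of $T,A_+,A_-$ is a locally finite disjoint union of compact 4-manifolds, and $A_+\cap A_-=T$.

The level set $V_n=f_V^{-1}(n)$ is a closed 3-manifold, stably framed as the boundary of $f_V^{-1}[0,n]$, and it maps to $P(T_n)$. Let
\[ u_n\in\pi_{k+3}C(T_n)\cong\Omega_3^{\fr}(P(T_n)) \]
be its class. The manifold $f_V^{-1}[0,1]$ is a framed null-bordism of $V_1$ in $P(A_0)$. For $n\geq1$, the manifold $f_V^{-1}[n,n+1]$ is a framed bordism from $V_n$ to $V_{n+1}$ in $P(A_n)$. By Proposition~\ref{prop:bordism},
\begin{equation}\label{eq:match}
 u_1=0\ \text{ in }\pi_{k+3}C(A_0),\qquad u_n=u_{n+1}\ \text{ in }\pi_{k+3}C(A_n)\quad(n\geq1).
\end{equation}

Let $x=x_{k,l}$. Using \eqref{eq:product}, define
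\[ \nu=\bigl((-1)^n\Psi_xu_n\bigr)_{n\geq1}\in\pi_{k+3}\Sm(T). \]
By \eqref{eq:product} and \eqref{eq:match}, the image of $\nu$ is zero both in $\pi_{k+3}\Sm(A_+)$ and in $\pi_{k+3}\Sm(A_-)$. Represent $\nu$ by a map on the equator of $S^{k+4}$, and extend it over the two hemispheres $B_\pm$ by maps $B_\pm\to\Sm(A_\pm)$. In $\Sm(X)$ these fit together to an element
\[ \zeta_l\in\pi_{k+4}\Sm(X). \]

\subsection{Proof of Theorem~\ref{thm:open}}

Let $p\in P(X)$ be a frame with $\bar p\in\hat X_0$, lying over a point where $f=0$. We shall show that the matrix with entries $I(c_{k,l'};\zeta_l,[p])$ is invertible. Write $c=c_{k,l'}$.

Since $X$ is connected, there is a path $\lambda:[0,2]\to P(X)$ starting at $p$ with the following properties. The part $\lambda|_{[0,1]}$ lies over $f^{-1}[0,\frac34]$. The part $\lambda|_{[1,2]}$ lies over a gradient line of $f$ that crosses $T_1$ from level $\frac34$ to level $\frac54$. The second part represents a class $a\in H_1(P(T_1),\partial P(T_1))$.

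Pull $\xi_X$ back by $\zeta_l\times\lambda$ to a bundle $\xi$ over $S^{k+4}\times[0,2]$. It is linear over $B_-\times\{0\}$, because $p$ does not lie over $A_-$. It is also linear over
\[ L=(\partial B_+\times[0,1])\cup(B_+\times\{2\}), \]
because $\lambda|_{[0,1]}$ avoids the interior of $T$ and $\lambda(2)$ lies over $\partial A_+$. Modulo $L$, the boundary of $B_+\times[0,2]$ consists of the two relative cycles $B_+\times\{0\}$ and $\partial B_+\times[1,2]$. So the values of $c(\xi)$ on them agree up to sign. The first value is $I(c;\zeta_l,[p])$. The second one only involves the family on $T_1$. By Theorem~\ref{thm:formula} for $W=T_1$,
\[ I(c;\zeta_l,[p])=\pm I(c;\Psi_xu_1,a)=\pm\delta_{ll'}\,\bigl(\bar u_1+(-1)^k\tau_*\bar u_1\bigr)\cdot\bar a. \]

Let $N\subset\hat X_0$ be the level set $f=1$, oriented as the boundary of the region $f\leq1$. Then $\bar u_1=d[N]$ and $[N]\cdot\bar a=\pm1$. If $X$ is orientable, then $\tau_*\bar u_1$ lies in the other component of $\hat X$, and the right hand side is $\pm d\,\delta_{ll'}$. If $X$ is not orientable, then $\hat X_0=\hat X$. In this case $\tau$ preserves $f$ and reverses the orientation, so $\tau_*[N]=-[N]$. As $k$ is odd, the right hand side is $\pm2d\,\delta_{ll'}$.

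In both cases the matrix is invertible. Hence the elements $\zeta_l$, $1\leq l\leq\dim\calA_k$, are linearly independent in $\pi_{k+4}\Sm(X)\otimes\Q$. \qed

\end{document}
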